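\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of large data global well-posedness for a one-dimensional quasilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sugiyama's theorem that the equation
\[
  u_{tt}=c(u)^2u_{xx}
\]
has a unique global solution for all data in \(H^{s+1}(\R)\times H^s(\R)\),
\(s>1/2\), when \(c\) is smooth, uniformly positive, bounded and nondecreasing,
and \(c'\) is bounded. The proof rests on one identity for the Riemann
variables, which contains a free constant. Two choices of this constant give
the upper and the lower estimate. Neither a comparison principle nor an
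approximation of the initial data is needed.
\end{abstract}

\section{Introduction}

\subsection{Main theorem}

This paper is concerned with real-valued solutions of
\begin{equation}\label{eq:main}
  u_{tt}=c(u)^2u_{xx},\qquad t>0,\quad x\in\R,
\end{equation}
subject to
\begin{equation}\label{eq:initial}
  u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1 .
\end{equation}
The wave speed is required to satisfy
\begin{equation}\label{ass:c}
  c\in C^\infty(\R),\qquad 0<c_*\leq c\leq c^*<\infty,
\end{equation}
and
\begin{equation}\label{ass:cp}
  c'\geq0,\qquad c'\in L^\infty(\R).
\end{equation}
A typical example is \(c(\theta)=2+\tanh\theta\). Our aim is a simpler proof of
the following result of Sugiyama \cite[Theorem 1.1]{S26}.

\begin{theorem}\label{thm:main}
Suppose that \(c\) satisfies \eqref{ass:c} and \eqref{ass:cp}, that \(s>1/2\),
and that \((u_0,u_1)\in H^{s+1}(\R)\times H^s(\R)\). Then
\eqref{eq:main}--\eqref{eq:initial} has exactly one solution in the class
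\[
  \bigcap_{j=0}^2C^j([0,\infty);H^{s+1-j}(\R)).
\]
\end{theorem}

\subsection{Known results}

Glassey, Hunter and Zheng \cite{GHZ2} placed \eqref{eq:main} in the family
\[
  u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2,\qquad 0\leq\lambda\leq2,
\]
and asked whether smooth solutions are always global when \(\lambda=0\). For
the other values of \(\lambda\) they need not be. Singularities were found by
Lax \cite{Lax} for the \(p\)-system (\(\lambda=2\)), by Glassey, Hunter and
Zheng \cite{GHZ} for the variational wave equation (\(\lambda=1\)), and by
Sugiyama \cite{S22,S26b} for \(0<\lambda<1\) and \(1<\lambda<2\).

The global existence results are based on the Riemann variables
\begin{equation}\label{def:RS}
  R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x .
\end{equation}
For increasing \(c\) and data with \(R,S\leq0\), global solutions were obtained
by Zhang and Zheng \cite{ZZ} when \(\lambda=1\), and by Sugiyama \cite{S13} when
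\(0\leq\lambda\leq2\). Theorem \ref{thm:main} removes the sign condition on the
data when \(\lambda=0\).

The proof in \cite{S26}, the only earlier one known to us, has three parts.
First, \(R\) and \(S\) are bounded above by a constant \(P\), because
\(R/\sqrt{c(u)}\) and \(S/\sqrt{c(u)}\) are nonincreasing along
characteristics. Second, they are bounded below by the solution of an ordinary
differential equation. This comparison principle is proved by perturbing the
differential equation, locating a first point of contact, and differentiating
there. These two parts are carried out for data in \(H^3\times H^2\). The third
part reaches general data by approximation, using Sobolev energy estimates,
continuous dependence and lower semicontinuity.

\subsection{Strategy of the proof and the idea of the shift}

Put \(w=c^{-1/2}\). For \emph{every} constant \(k\) one has
\begin{equation}\label{eq:intro}
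  (\partial_t-c(u)\partial_x)\bigl[w(u)(R+k)\bigr]=w'(u)\,S(S+k),
\end{equation}
together with the mirror identity for \(S\). The choice \(k=0\) gives the upper
bound \(R,S\leq P\). For the lower bound we take \(k=M\), where \(-M\) is the
infimum of \(R\) and \(S\) on a time strip. Then \(S+M\geq0\), so the right-hand
side of \eqref{eq:intro} can be negative only where \(0<S\leq P\). Its negative
part is therefore at most linear in \(M\), and on a short strip it can be
absorbed. The length of the strip does not depend on \(M\), which rules out
blow-up.

Thus the comparison principle is replaced by a second integration of the
identity that gives the upper bound. Since we only integrate, the argument
applies directly for every \(s>1/2\), and the third part of \cite{S26} is not
needed either.

The case \(k=0\) of \eqref{eq:intro} and the upper bound are due to Sugiyama
\cite{S26}, and integrating factors of this kind go back to Lax \cite{Lax}. The
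elementary inequality \(S(S+M)\leq P(P+M)\) used below also appears in the
comparison argument of \cite{S26}. What we add is the shift by \(k\) and the
absorption argument that it permits.

\section{Preliminaries}

\subsection{Local well-posedness and blow-up criterion}

The only result we quote is the classical local theory for quasilinear wave
equations, which is also the starting point of \cite{S26}. See Hughes, Kato and
Marsden \cite{HKM} for existence and uniqueness, and Taylor
\cite[Chapter 5]{Taylor} for the continuation criterion. The range \(s>1/2\) is
allowed because the coefficient in \eqref{eq:main} involves no derivatives of
\(u\). Assumption \eqref{ass:cp} plays no role here.

\begin{proposition}[\cite{HKM,Taylor}]\label{prop:local}
Under \eqref{ass:c}, let \(s>1/2\) and
\((u_0,u_1)\in H^{s+1}(\R)\times H^s(\R)\). Then
\eqref{eq:main}--\eqref{eq:initial} has a unique maximal solution
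\[
  u\in\bigcap_{j=0}^2C^j([0,T^*);H^{s+1-j}(\R)),\qquad 0<T^*\leq\infty .
\]
If \(T^*<\infty\), then at least one of \(u,u_t,u_x\) is unbounded on
\([0,T^*)\times\R\).
\end{proposition}

From now on \(u\) denotes this solution. By Sobolev's embedding,
\(u\in C^1([0,T^*)\times\R)\), and the functions \(R,S\) in \eqref{def:RS} are
continuous and bounded on \([0,T]\times\R\) for each \(T<T^*\).

\subsection{Riemann variables}

By \eqref{ass:c} and \eqref{ass:cp}, the function \(w=c^{-1/2}\) satisfies
\begin{equation}\label{eq:w}
  0<w_*\leq w\leq w^*,\qquad -B\leq w'\leq0
\end{equation}
for some constants \(w_*,w^*,B\). Since \(c(u)\) is bounded and \(C^1\), each
point of \([0,T^*)\times\R\) lies on characteristics \(x_+\) and \(x_-\),
defined on \([0,T^*)\) by \(x_\pm'(t)=\pm c(u(t,x_\pm(t)))\).

\begin{lemma}\label{lem:identity}
For every constant \(k\in\R\),
\begin{align}
  \frac{d}{dt}\bigl[w(u)(R+k)\bigr]&=w'(u)\,S(S+k)
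  \qquad\text{along }x_-,\label{eq:R}\\
  \frac{d}{dt}\bigl[w(u)(S+k)\bigr]&=w'(u)\,R(R+k)
  \qquad\text{along }x_+.\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
The reflection \(x\mapsto-x\) exchanges the two identities, so we prove
\eqref{eq:R}. Let \(D=\partial_t-c(u)\partial_x\). Then \(Du=S\), and
\eqref{eq:main} gives
\[
  DR=u_{tt}-c(u)^2u_{xx}+c'(u)Su_x=\frac{c'(u)}{2c(u)}\,S(R-S).
\]
Since \(wc'/(2c)=-w'\), we obtain
\begin{equation}\label{eq:D}
  D\bigl[w(u)(R+k)\bigr]
  =w'(u)S(R+k)-w'(u)S(R-S)=w'(u)S(S+k).
\end{equation}
If \(u\in C^2\), this finishes the proof.

In general, the same computation holds in the sense of distributions, since it
only applies the Leibniz rule to products of a \(C^1\) function with a
continuous one. To restrict it to a characteristic, we use the standard
commutator argument of Friedrichs \cite{F}. Write \eqref{eq:D} as
\(f_t+(bf)_x=g+b_xf\), where \(b=-c(u)\) is \(C^1\), and \(f=w(u)(R+k)\) and
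\(g=w'(u)S(S+k)\) are continuous. Take \(\rho\in C_0^\infty(-1,1)\) with
\(\int\rho=1\), and set
\[
  \varphi_\varepsilon=\frac1\varepsilon\,
  \rho\Bigl(\frac{x-x_-(t)}{\varepsilon}\Bigr),\qquad
  \psi_\varepsilon=\bigl(b(t,x)-b(t,x_-(t))\bigr)\varphi_\varepsilon .
\]
Testing against \(\varphi_\varepsilon\) gives, for \(0\leq t_0<t_1<T^*\),
\[
  \Bigl[\int_\R f\varphi_\varepsilon\,dx\Bigr]_{t_0}^{t_1}
  =\int_{t_0}^{t_1}\!\!\int_\R
  \bigl(g\varphi_\varepsilon+f\,\partial_x\psi_\varepsilon\bigr)\,dx\,dt .
\]
The function \(\partial_x\psi_\varepsilon\) is \(O(1/\varepsilon)\), is
supported in \(|x-x_-(t)|\leq\varepsilon\), and has zero integral in \(x\). So
in the last term we may replace \(f\) by \(f-f(t,x_-(t))\), and this term tends
to zero as \(\varepsilon\to0\) by the continuity of \(f\). The limit is the
integrated form of \eqref{eq:R}.
\end{proof}

\section{Proof of the main theorem}

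\subsection{Upper estimates for \(R\) and \(S\)}

Take \(k=0\) in Lemma \ref{lem:identity}. Since \(w'\leq0\), the functions
\(w(u)R\) and \(w(u)S\) are nonincreasing along their characteristics. Hence,
on \([0,T^*)\times\R\),
\begin{equation}\label{eq:upper}
  R,\,S\leq P:=\frac{w^*}{w_*}
  \max\bigl\{\|R(0)\|_{L^\infty},\|S(0)\|_{L^\infty}\bigr\}.
\end{equation}

\subsection{Lower estimates for \(R\) and \(S\)}

Fix \(\delta>0\) with \(\delta BP\leq w_*/2\), and put
\[
  m(t)=-\inf_{x\in\R}\min\{R(t,x),S(t,x)\}.
\]
We show that
\begin{equation}\label{eq:lower}
  m(T)\leq2m(t_0)+P
  \qquad\text{whenever }0\leq t_0\leq T<T^*,\quad T-t_0\leq\delta .
\end{equation}

Take \(k=M:=\sup_{t_0\leq t\leq T}m(t)\), which is finite. On the strip
\([t_0,T]\times\R\) we have \(0\leq S+M\leq P+M\) and \(S\leq P\), so
\(S(S+M)\leq P(P+M)\). By \eqref{eq:w}, the right-hand side of \eqref{eq:R} is
therefore at least \(-BP(P+M)\). At time \(t_0\) we have
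\(R+M\geq M-m(t_0)\geq0\). Integrating \eqref{eq:R} from \(t_0\), we find that
everywhere on the strip
\[
  w(u)(R+M)\geq w_*\bigl(M-m(t_0)\bigr)-\delta BP(P+M)
  \geq\frac{w_*}{2}\bigl(M-2m(t_0)-P\bigr).
\]
By \eqref{eq:S}, the same bound holds for \(w(u)(S+M)\). On the other hand,
\(w(u)(\min\{R,S\}+M)\) has infimum zero on the strip, by the definition of
\(M\) and because \(0<w\leq w^*\). Hence \(M\leq2m(t_0)+P\), which proves
\eqref{eq:lower}.

\subsection{Completion of the proof}

Assume that \(T^*\) is finite, and let \(t_0=\max\{0,T^*-\delta\}\). The
functions \(R\) and \(S\) are bounded on \([0,t_0]\times\R\), and
\eqref{eq:upper} and \eqref{eq:lower} give
\[
  -2m(t_0)-P\leq R,\,S\leq P\qquad\text{on }[t_0,T^*)\times\R .
\]
So \(u_t=(R+S)/2\) and \(u_x=(R-S)/(2c(u))\) are bounded on
\([0,T^*)\times\R\), and so is \(u=u_0+\int_0^tu_t\,d\tau\). This is impossible
by Proposition \ref{prop:local}. Thus \(T^*=\infty\). Uniqueness is part of the
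same proposition, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Estimate \eqref{eq:lower} says that \(m+P\) at most doubles in time \(\delta\).
Hence
\[
  m(t)+P\leq2^{1+t/\delta}\bigl(m(0)+P\bigr),\qquad t\geq0 .
\]
This recovers an exponential bound for \(\|u_t\|_{L^\infty}+\|u_x\|_{L^\infty}\)
as in \cite{S26}, although the comparison principle used there gives a better
constant in the exponent.
\end{remark}

\end{document}
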